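\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\Z{{\mathbb Z}}
\def\Sp{{\mathbb S}_{10}}\def\OP{{\mathbb{OP}}^2}
\def\cO{{\cal O}}\def\cC{{\cal C}}\def\cE{{\cal E}}\def\cG{{\cal G}}
\def\cK{{\cal K}}\def\cP{{\cal P}}\def\cV{{\cal V}}
\def\f{\varphi}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Proj}{Proj}

\title{Small Symplectic Contractions beyond the Mukai Flop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We classify, in all dimensions, the first degenerations of locally elementary small symplectic contractions. They are given by the cotangent bundles of the Grassmannians of lines, of the spinor tenfold and of the Cayley plane.

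\tableofcontents

\section{Introduction}

\begin{defn}
A {\em symplectic contraction} is a projective birational morphism $\f:X\to Y$ of complex quasiprojective varieties, where $Y$ is normal and $X$ is smooth with a symplectic form $\sigma$. It is {\em small} if it contracts no divisor, and {\em elementary at} $y\in Y$ if $b_2(\f^{-1}(y))\le1$.
\end{defn}

The last condition says that $\f$ has no further factorization over an analytic neighborhood of $y$.

\medskip\noindent{\bf Example.} For a rational homogeneous space $F$, the morphism $T^*F\to\Spec H^0(T^*F,\cO)$ is a symplectic contraction. We call it the {\sl collapsing of} $T^*F$. For $F=\P^c$ it contracts only the zero section and gives the Mukai flop.

\begin{defn}
A small symplectic contraction is {\em of Mukai type at} $y$ if, analytically near $y$, it is an isomorphism or the product of a ball with the collapsing of some $T^*\P^c$. The closed set $B\subset Y$ where this fails is its {\em degeneration locus}.
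\end{defn}

Three kinds of small collapsings are known to degenerate at exactly one point. Their other nontrivial fibers are projective spaces $\P^c$:
$$\begin{array}{c|ccc}
F&\Gr(2,m),\ m\ge5&\Sp=D_5/P_5&\OP=E_6/P_1\\ \hline
\dim F&2m-4&10&16\\
c&m-3&3&5
\end{array}$$
They give stratified Mukai flops of Markman and Namikawa, see \cite{Ma,Na,CF}. Our main result says that these examples are the only ones. No symmetry of the contraction and no property of the special fiber, apart from its second Betti number, is assumed.

\begin{thm}\label{main}
Let $\f:X\to Y$ be a small symplectic contraction of any dimension, and let $y$ be a general point of a component of its degeneration locus. Suppose that $\f$ is elementary at $y$. Then, analytically near $y$, it is the product of a ball with the collapsing of $T^*F$, where $F$ is $\Gr(2,m)$ with $m\ge5$, the spinor tenfold $\Sp$, or the Cayley plane $\OP$.
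\end{thm}

In the table we always have $2c\le\dim F-2$ and $\dim F\ge 6$. This gives the following.

\begin{cor}\label{half}
Let $\f$ be a small symplectic contraction of a $2n$-fold which is elementary at every point. If $\dim\Sing Y\le n+1$, or if $2n\le10$, then $\f$ is everywhere of Mukai type.
\end{cor}

The Grassmannians show that both bounds are sharp.

Wierzba and Wi\'sniewski proved that $B=\emptyset$ for small contractions of 4-folds \cite{WW}. For isolated singularities of any dimension this was stated by Cho, Miyaoka and Shepherd-Barron \cite{CMSB}; see Brion and Fu \cite{BF} and the recent proof by Li and Li \cite{LL}. These results describe $\f$ at the general points of $\Sing Y$, and Theorem \ref{main} describes the next stratum. We do not classify deeper strata, nor points where $\f$ is not elementary, at which products and toric examples occur as well.

The paper is organized as follows. Section 2 reduces the problem to a cone with a $\C^*$-action of weight two and prepares the projective geometry. As in \cite{BF,LL}, we then look at the source $F$ of the action. In Section 3 we first prove that $F$ is homogeneous. The starting point is the relation between cotangent bundles and duals of minimal rational tangents, which goes back to \cite{HR}. Next we study the lines which leave $F$, and we use them to show that $F$ is Lagrangian.

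Two recent preprints are used. Odaka's theorem \cite{Od}, which builds on \cite{NO,XZ}, is used in \ref{cone}. A homogeneity theorem from the solution of the Campana--Peternell conjecture \cite{H} is used in \ref{selfdual}.

\section{Preliminaries}

\subsection{Reduction to a cone}

\begin{prop}\label{cone}
To prove \ref{main} we may assume that $Y=\Spec\bigoplus_{i\ge0}R_i$ with $R_0=\C$ and $R_1=0$, that the $\C^*$-action lifts to $X$ and has weight $2$ on $\sigma$, and that $B$ is the vertex.
\end{prop}

\begin{proof}
We use the following facts from \cite[Thm.~1.1, Cor.~1.3 and \S2]{Od}. The germ of $Y$ is analytically that of the vertex of an affine symplectic variety, positively graded by real weights, whose smooth locus is a hyperk\"ahler cone. The grading is given by the dilations. The squared radius $\rho^2$ extends to a locally bounded plurisubharmonic function, comparable with a continuous proper homogeneous function. Reflexive $1$-forms of weight one are parallel. On a compact set avoiding the vertex, the length of the differential of a regular function is bounded by a power of the inverse distance to the singular locus.

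The resolution passes to this cone. Indeed, it is the $\Proj$ of the divisorial algebra of a reflexive module of rank one. As $Y$ is Cohen--Macaulay and smooth in codimension two, such a module over the completed local ring is rigid, hence gradable \cite[Prop.~6.1]{KMV}. Nothing is lost by completing, because each germ in the conclusion of \ref{main} has just two small projective resolutions, and both are of the stated form.

If two homogeneous functions have Poisson bracket $1$, their Hamiltonian fields have negative weight and split off a factor $\C^2$ from $X$ and $Y$. We remove all such factors and apply \cite{Od} to what is left. There are finitely many symplectic leaves \cite{Ka}, so near $y$ the set $B$ was a leaf. Hence the vertex is now a leaf and the only point of $B$. Take $\sigma=\omega_J+i\omega_K$. If $f\ne0$ has weight one, then $df$ is parallel, and its quaternionic conjugate is the differential of a function $f'$ with $\{f,f'\}$ a nonzero constant. This is impossible, since the vertex is a leaf.

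It remains to show that the weights are integers, that is, that the Reeb flow has period $2\pi$. This is proved for isolated singularities in \cite{LL} and under other hypotheses in \cite{NO}. As there, we use the infinitesimal isometric action of $SU(2)$.

We work on an annulus. Let $f=(f_i)$ generate the ideal of $\Sing Y$. This is a Poisson ideal, and over the annulus it defines a submanifold of $X$ of codimension at least two. Let $\chi_\epsilon$ be a cutoff function of $|f|/\epsilon$, equal to $0$ for $|f|\le\epsilon$ and to $1$ for $|f|\ge2\epsilon$. Let $\psi$ be a cutoff equal to $1$ on the part $|f|\le2\epsilon$ of the annulus, obtained as the product of a function of $|f|/\epsilon$ supported in $|f|\le3\epsilon$ and a fixed function. Put $\Theta=\sum i\,df_j\wedge d\bar f_j\wedge(\sigma\wedge\bar\sigma)^{n-1}$, where $2n=\dim X$. The metric is hyperk\"ahler, so $\Theta\wedge dd^c\rho^2$ is a constant multiple of $|df|^2\,d{\rm vol}$. Integration by parts on $X$ gives
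$$\int|\nabla\chi_\epsilon|^2\le C\epsilon^{-2}\int\rho^2\,\Theta\wedge dd^c\psi\le C'\epsilon^{-2}\,{\rm vol}\{|f|\le3\epsilon\}\le C''\epsilon^2 .$$
For the middle inequality, each second derivative of $\psi$ is $O(\epsilon^{-2})$ and is multiplied by two brackets $\{f_j,\cdot\}=O(\epsilon)$. Since $|\nabla\chi_\epsilon|$ is bounded by a power of $1/\epsilon$, we get $\int|\nabla\chi_\epsilon|^{2+\kappa}\to0$ for some $\kappa>0$.

Map a closed disc smoothly to $SU(2)$, with the center going to $1$ and the boundary to a right translate of the Reeb circle. For a smooth point $z$ of the annulus, lift this map to the smooth locus, starting at $z$, over the largest possible concentric disc. Suppose the lift does not exist on the whole disc. Then for small $\epsilon$ the pullback of $\chi_\epsilon$ takes both values $0$ and $1$. By Morrey's inequality its gradient has $L^{2+\kappa}$-norm bounded below by a fixed positive constant. Now integrate over $z$. The partially defined flows are injective and preserve volume, so such points $z$ form a set of measure zero. For every other $z$ we get a Reeb orbit of period $2\pi$, and the claim follows.
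\end{proof}

\subsection{Fixed loci}

From now on $\f$ is as in \ref{cone}. The fiber $E$ over the vertex is isotropic \cite{Ka}. Since $b_2(E)=1$, the base point free theorem gives $\Pic X=\Z L$ with $L$ ample. Degrees are taken with respect to $L$.

The other nontrivial fibers will be called {\sl ordinary}. Their union $D$ is a closed submanifold of $X\setminus E$. For an ordinary fiber $P$ we have
$$T_D^\perp|_P=T_P,\qquad T_X|_P=T_P\oplus\Omega_P\oplus\hbox{(trivial)}.$$
A connected complete curve through a point of $P$ lies in $P$. We shall use this constantly.

Let $F$ be the source of the action, $k=\dim F$, and $\pi:U\to F$ its open attracting set. We have $T_X|_F=T_F\oplus N\oplus\Omega_F$, with weights $0,1,2$, and $N$ is a symplectic bundle. Functions of weight one define a map $\nu:U\to N$. This is a torsor under $T^*F$, which acts by the Hamiltonian flows of local functions on $F$. Its zero locus $\nu^{-1}(0)=T^*F$ is the fixed locus in $U$ of the symplectic involution $\iota=-1\in\C^*$. On a fiber $U_x$, the form $\sigma$ is pulled back from $N_x$. We write $\lambda$ for the contraction of $\sigma$ with the Euler field.

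\begin{lem}\label{source}
If $k>0$ then $X\setminus U$ has codimension at least two, $F$ is Fano with $\Pic F=\Z L$, and $H^0(F,N)=0$. If $k=0$ then $X\setminus U$ is a prime divisor in $|L|$.
\end{lem}

\begin{proof}
The map $\Pic X\to\Pic U=\Pic F$ is onto, and its kernel is freely generated by the divisors in $X\setminus U$. For $k>0$ there are thus none, and $H^0(N)=R_1=0$. The variety $\Proj R$ is log Fano, hence rationally connected \cite{Zh}, and it dominates $F$.
\end{proof}

Let $X'$ be any component of $X^\iota$ of positive dimension, and let $S$ be its source. The weights of $T_{X'}|_S$ are $0$ and $2$, so the attracting set of $S$ in $X'$ is $T^*S$. For $\xi\in D\cap X'$, the ordinary fiber $P_\xi$ through $\xi$ is $\iota$-invariant. We denote by $P'_\xi$ its eigenspace containing $\xi$. Taking invariants above shows that $D\cap X'$ is smooth, with orthogonal $T_\xi P'_\xi$ in $T_\xi X'$. The set $E\cap T^*S$ is conic and isotropic, so it lies in a finite union of conormal varieties. By generic smoothness we obtain the following.

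\begin{lem}\label{even}
For general $x\in S$ we have $E\cap T_x^*S=0$, and $\P(D\cap T^*_xS)$ is smooth and projective. Its conormal space at $\xi$ is the isomorphic image of $T_\xi P'_\xi$ in $T_xS$. For a general point $x$ of a divisor in $S$, the set $E\cap T_x^*S$ lies in the conormal line.
\end{lem}

\subsection{Dual varieties and scrolls}

We call a variety {\sl special} if it is a smooth quadric hypersurface of positive dimension, or one of
$$\P^1\times\P^{e-1}\subset\P^{2e-1}\ \ (e\ge2),\qquad\Gr(2,5)\subset\P^9,\qquad\Sp\subset\P^{15}.$$
These are self-dual, and two general tangent spaces span the ambient space. They are the varieties of lines through a point of a quadric, of $\Gr(2,e+2)$, of $\Sp$ and of $\OP$, respectively.

\begin{lem}\label{selfdual}
Let $\Delta\subset\P^M$ be smooth and nonlinear, of dimension $e=M-1-\delta$. Suppose that its conormal variety is a $\P^\delta$-bundle over a manifold which is immersed onto $\Delta^\vee$. Then $\Delta$ is special.
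\end{lem}

\begin{proof}
If $\delta=0$, the Gauss map is unramified, so $\Delta$ is a quadric. Let $\delta>0$. For $e\le2M/3$ the result is \cite[Thm.~4.5]{E1}. So assume $e>2\delta+2$. Then $\Delta^\vee$ is smooth by \cite{FH}, and both varieties have cyclic Picard group by Barth--Larsen. Let $h,h'$ be their hyperplane classes. By \cite[Thm.~2.4]{E1} we have $e\equiv\delta\bmod2$, and the globally generated bundle $\cE=N_{\Delta/\P^M}(-1)$ of rank $\delta+1$ has $c_1=\frac{e-\delta}2h$.

Suppose $e\ge3\delta+2$. By Barth's theorem and the self-intersection formula, all Chern classes of $\cE$ are multiples of powers of $h$. On the conormal variety, $h$ and $h'$ therefore generate the algebra ${\mathbb Q}[h,h']/(h^{e+1},Q)$, where $Q$ is the Chern relation of degree $\delta+1$. As $h'^{\,e+1}=0$, the form $Q$ divides $h'^{\,e+1}-\gamma h^{e+1}$ for some $\gamma$, and $\gamma\ne0$ because $c_1\ne0$. So its roots are distinct and have the same modulus. Exchanging $\Delta$ and $\Delta^\vee$ inverts them, so we may assume that this modulus is at most $1$. Their sum is $(e-\delta)/2\ge\delta+1$, which is absurd.

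Thus $e\le3\delta$, and $\cE$ has a trivial summand on every line of $\Delta$. Hence every line lies in a contact locus $\P^\delta$. The normal bundle of a contact locus is globally generated, because both projections of the conormal variety are smooth. So all lines are free. By \cite[Thm.~35.2]{H}, a manifold of Picard number one with a beautiful family of rational curves (an unsplit family with smooth evaluation map) is rational homogeneous. By \cite{KM}, such a variety which is nonlinear and has positive defect is a Grassmannian of lines with $\delta=2$, or $\Sp$ with $\delta=4$. Neither satisfies $2\delta+2<e\le3\delta$.
\end{proof}

The use of roots of unity here is familiar from work of Mu\~noz, Occhetta and Sol\'a Conde, and of Kanemitsu, on manifolds with two projective bundle structures.

\begin{lem}\label{scroll}
Let $\Lambda_t$ be an irreducible family, of positive dimension, of nonzero isotropic subspaces of a symplectic vector space. Suppose that at a general $t$ the derivative in each nonzero direction is an injection $\Lambda_t\to\Lambda_t^\perp/\Lambda_t$. If $W=\Lambda_{t_1}\oplus\Lambda_{t_2}$ is coisotropic for general $t_1,t_2$, then $W$ is a proper subspace independent of $t_1,t_2$.
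\end{lem}

\begin{proof}
We have $W^\perp=A_1\oplus A_2$, where $A_1=\Lambda_{t_1}\cap\Lambda_{t_2}^\perp$ and $A_2=\Lambda_{t_2}\cap\Lambda_{t_1}^\perp$. These have equal dimension, which is positive since $\Lambda_t$ is not Lagrangian. Let $\partial_i$ be a coordinate derivative in $t_i$, and let $a$ be a local section of $A_1$. Then $\partial_1a$ is orthogonal to both $\Lambda_{t_1}$ and $\Lambda_{t_2}$. Thus $\partial_iA_i\subset W^\perp$, and by injectivity $\partial_1$ maps $A_1$ onto $A_2$ modulo $\Lambda_{t_1}$. Now $\partial_2a\in\Lambda_{t_1}$ and
$$\partial_1(\partial_2a)=\partial_2(\partial_1a)\in\Lambda_{t_1}+A_2 .$$
Injectivity gives $\partial_2a\in A_1$. By symmetry $W^\perp$ is stable under all derivatives.
\end{proof}

\subsection{Rational curves}

Let $X'$ and $S$ be as in \ref{even}, and let $x\in S$ be very general. Let $d$ be the least degree of a rational curve in $S$ through $x$. The curves of degree $d$ through $x$ form a projective manifold. Let $\cK$ be a component, $p$ its dimension, and $\cC\subset\P(T_xS)$ its variety of tangent directions, which also has dimension $p$. A general member $l$ is {\sl standard}: $T_S|_l=\cO(2)\oplus\cO(1)^p\oplus\cO^{\dim S-1-p}$. The tangent map is an immersion at standard curves. If $p=\dim S-1$ then $S$ is a projective space \cite{CMSB}.

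\begin{prop}\label{vmrt}
Suppose $p\le\dim S-2$. Then $\Delta=\cC^\vee$ is a component of $\P(D\cap T^*_xS)$. For $[\xi]\in\Delta$ the space $P'_\xi\cong\P^c$ lies in $T^*S$, and its lines have degree $d$. Moreover:

(i) If $\cK_1$ is any component and $c+\dim\cK_1\ge\dim S$, then $\Delta$ annihilates the tangent directions of $\cK_1$.

(ii) The variety $\Delta$ is linear or special.
\end{prop}

\begin{proof}
Each $l\in\cK$ lifts to $T^*S$ by the nonzero sections of $\Omega_S|_l$, and these lifts lie in $D$. Their values at $x$ form a connected set, which lies in one component $\Delta$. If $l$ is standard, then $h^0(T_{X'}(-2))=1$ on its lift, so the lift is a line of $P'_\xi$. Conversely, a line of $P'_\xi$ through $\xi$ tends under the action to a curve of degree $d$ in $S$, by minimality and \ref{even}. So it lies in $T^*S$ and is such a l ift of a curve of degree $d$. By \ref{even}, the pairs $(l,[\xi])$ form the conormal variety of $\Delta$. So $\Delta^\vee=\cC$.

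(i) Take a general curve of $\cK_1$ and a very general point $x'$ on it. Its deformations through $x'$ form a complete $\P^1$-bundle $\cal U$ of dimension $\dim\cK_1+1$, with a section $\Sigma$ contracted to $x'$. The relative canonical class is numerically $-\Sigma-L/d$. By hypothesis, $P'_\xi\times_S\cal U$ contains a complete curve through the given point over $x$. Along this curve, the covectors of $P'_\xi$ restrict to a section of the relative canonical bundle. Its degree is negative, so it vanishes. At $x$ this is the claim.

(ii) If $\Delta$ is nonlinear, it does not annihilate $\cC$. Then (i) gives $\dim\Delta^\vee=p\le\dim S-1-c=\dim\Delta$. By Zak's theorem on tangencies \cite{Za}, equality holds and all contact loci on $\Delta$ have dimension $c-1$. Hence no $T_S|_l$ has more than $c$ trivial summands, and every $l\in\cK$ is standard. Now apply \ref{selfdual}.
\end{proof}

\section{Proof of Theorem \ref{main}}

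We shall prove that $F$ is homogeneous and that $N=0$. The theorem will follow at once.

\subsection{The source is homogeneous}

\begin{prop}\label{homog}
If $k>0$ then $F$ is a projective space, a quadric of dimension at least $3$, $\Gr(2,m)$, $\Sp$ or $\OP$.
\end{prop}

\begin{proof}
Assume $F\ne\P^k$. Fix an irreducible covering family of minimal degree $d$ and apply \ref{vmrt} to $S=F$. Its members through $x$ form $b$ conjugate components, whose dual varieties $\Delta_1,\dots,\Delta_b$ are disjoint.

If these are special, then $b=1$ for dimension reasons. By Mok's theorem \cite{Mo}, a Fano manifold of Picard number one whose general variety of minimal rational tangents is that of an irreducible Hermitian symmetric space is isomorphic to that space. This gives the result.

We must exclude that the $\Delta_i$ are linear. In this case $p=c-1$, and $b\ge2$ by \cite[Thm.~1.1]{Ar}. Disjointness gives $k\le2c$, while \ref{vmrt}(i) gives $2c\le k$. So $k=2c$, and $c\ge2$ since $F\ne\P^2$. A curve of degree $d$ has anticanonical degree $c+1$.

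The spaces $P'_\xi$, for $[\xi]\in\Delta_i$, all project to the same $\P^c\to F$, which we call a {\sl leaf}. They provide $c$ everywhere independent conormal sections, so the leaf is immersed with trivial normal bundle. General leaves thus form a $\P^c$-bundle $\cP$ with an \'etale map of degree $b$ to $F$, compare \cite{Hw}. It is an open subset of a finite normal cover $\tilde F\to F$, and its fibers define a foliation on $\tilde F$. Divisors outside $\cP$ are invariant. Off a set of codimension two the foliation is regular, and its tangent spaces inject into $T_F$. Their annihilators lie in the closure of $D$.

\medskip\noindent{\sl Step 1. At every point of a general leaf, any other such tangent space is transversal to the leaf.}
Otherwise the annihilators share a vector $\xi\ne0$. It lies in $D$, and $D\cap X'$ is smooth, so near $\xi$ this set consists of the conormal spaces of the first branch. Nearby conormal vectors of the second branch would then contradict the disjointness of the $\Delta_i$.

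\medskip\noindent{\sl Step 2. If $x$ is a very general point of a prime divisor $G\subset F$, then every rational curve in $X'$ through $x$ has degree greater than $d/2$.}
Suppose that the least such degree is $d_0<d$. A curve of this degree through $x$ moves in a family of dimension at least $2k-2$ \cite[Prop.~2.2]{WW}. The part in $T^*F$ of the locus $Z$ of this family lies over $G$. Since $G$ is ample, a general leaf passes through $x$. The cone $Z\cap T_x^*F$ meets the conormal space of that leaf only in $0$, because $d_0<d$. Hence $\dim Z\le3c-1$, and the members through $x$ form a family of dimension at least $c$.

By minimality and \ref{even}, all but at most one of them are sections of $\Omega_F|_l(-x)$ over curves $l\subset G$ of degree $d_0$. As $l$ sweeps out $G$, the bundle $T_F|_l$ has at most one negative summand $\cO(-\beta)$. We have $\beta\le1$, for otherwise we could scale a section of $\Omega_F|_l$ vanishing at two points and apply bend and break. Therefore
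$$c\le h^0(T_F|_l(-1))+h^0(\Omega_F|_l(-1))-2\le-K_F\cdot l ,$$
and $d_0\ge cd/(c+1)>d/2$.

\medskip\noindent{\sl Step 3. The projective structure of the leaves extends over the general point of every divisor in $\tilde F\setminus\cP$.}
Let $P_0$ be the closure of a very general leaf of the foliation in such a divisor, and let $x,x'$ be very general points of $P_0$. We use the same letters for their images in $F$. The two points are joined by a limit of lines of general leaves. By Step 2 this limit has just one component $C$ through either point, and $C$ has multiplicity one.

Let $l\subset X'$ be a rational curve of least degree through $x$ and $x'$. By Step 2 and bend and break, it does not move with both points fixed. So $l\subset F$, and the negative part of $T_F|_l$ has degree at least $-1$. The positive part contains $T_{x'}P_0$, since $x'$ can be moved in $P_0$, and it has a summand of degree at least two. If $\deg l<d$, then $-K_F\cdot l\le c$, which forces the positive part at $x'$ to equal $T_{x'}P_0$. Then $l$ lifts through every covector annihilating this space. Since $c\ge2$, some of these covectors lie on ordinary fibers whose lines have degree $d$, a contradiction.

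So $C$ has degree $d$ and does not move with $x,x'$ fixed. By generic smoothness of the two-point evaluation on a resolution of $P_0$, the curve $C$ has normal bundle $\cO(1)^{c-1}$ there. Thus the limits of lines which are immersed at $x$ have tangent directions filling an open subset of $\P(T_xP_0)$.

In foliated coordinates, lines satisfy $(y''+\Gamma(y',y'))\wedge y'=0$, where $\Gamma$ is meromorphic and trace free. If $\Gamma$ had a pole along the divisor, its leading term would satisfy $\Gamma_0(v,v)\wedge v=0$ for an open set of $v$, and so would be zero.

\medskip\noindent{\sl Step 4. Conclusion.}
Take a general line in a general leaf, and a smooth complete curve $\gamma$ over it in $\tilde F$, on sheets other than that of the leaf. Near $\gamma$ there are two foliations: the first is pulled back from the branch of the given leaf, and the second is that of $\tilde F$. They are transversal by Step 1.

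By Step 3, the leaves of the second foliation through the points of $\gamma$ develop into a $\P^c$-bundle over $\gamma$. The first foliation cuts out complete sections of this bundle which fill a neighborhood of $\gamma$, and the normal bundle of $\gamma$ is $\cO^c$. The bundle is therefore the projectivization of an extension of $\cO^c$ by $\cO$. The nearby sections are line subbundles of degree zero, hence trivial. So the extension splits and these sections are constant.

Letting the line vary, we find that the holonomy of any branch acts projectively on the leaves of any other. Along a general leaf, each other branch is therefore the graph of a map from the trivial normal bundle to the tangent bundle, given by projective vector fields. These are global on $\P^c$, so the branch is single valued. However $F$ is simply connected, so $\tilde F\to F$ has a branch divisor. It is ample, and a general leaf meets it transversally at a general point. The monodromy there is a contradiction.
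\end{proof}

\subsection{Vertical lines}

A curve of degree one will be called a {\sl line}. By \ref{source} and \ref{homog}, the lines in $F$ are the usual ones. Let $x\in F$ be general. A line which meets $U_x$ tends under the action to an invariant line through $x$. If the limit lies in $F$, the line is a section of $U$ over it and is called {\sl horizontal}. Otherwise $\pi$ is constant on it and it is called {\sl vertical}.

\begin{lem}\label{lift}
Every section of $N$ over a line $l\subset F$ lifts to $U$. If there is no vertical line through $x$, then $N=0$.
\end{lem}

\begin{proof}
Translating a local lift by a covector $\xi$ changes the pullback of $\lambda$ by $2\xi|_{T_l}$. So the local lifts on which $\lambda$ vanishes form a torsor under the conormal bundle of $l$ in $F$, whose $H^1$ is zero.

For $k=0$, an orbit transversal to the divisor $X\setminus U$ is a vertical line. Let $k>0$. A nonzero section of $N|_l(-x)$ lifts to a line through some $\xi\in T_x^*F$, not contained in $X^\iota$. If $\xi=0$, its limit as $t\to\infty$ is vertical. If $\xi\ne0$, then $P_\xi\ne P'_\xi$, and a line joining $\xi$ to the other eigenspace is vertical. So if there are no vertical lines, $N$ is trivial on all lines through $x$.

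The jumping lines of $N$ form a divisor in the homogeneous variety of lines. This divisor misses the lines through $x$, and $F$ is connected by chains of lines. Hence it is numerically trivial, and so empty. Then $N$ is trivial \cite[Prop.~1.2]{AW}, and $N=0$ by \ref{source}.
\end{proof}

Until the last subsection we assume that there are vertical lines through $x$, and we derive a contradiction. Let $F'$ be the union of the fixed components which contain their other ends.

The weight of $L$ on $F'$ exceeds its minimal weight, which is attained only on $F$, by one. The closure of an orbit with tangent weight $j$ has degree equal to the difference of the weights of $L$ divided by $j$. So all negative weights along $F'$ equal $-1$, and all downward orbits from $F'$ end on $F$. The repelling set of $F'$ is thus a vector bundle $N^-$. For $y\in F'$, the space $\P(N^-_y)$ maps to a linear subspace $\Pi_y\subset F$. Let $\alpha$ be its dimension; by \ref{source}, $\alpha>0$ if $k>0$. Put
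$$\cV=\{y\in F': x\in\Pi_y\},$$
and write $\Pi_y^\perp\subset T_x^*F$ for the conormal space.

The variety $\cV$ is smooth and projective. The map $\nu$ immerses it in $\P(N_x)$, and the cone over its image is isotropic. Indeed, $N^-\setminus F'$ is isotropic and is smooth over $x$, so no nonzero vector of $T^*_xF$ is tangent to it. Globally, $\nu$ gives a nonzero homomorphism
\begin{equation}\label{hom}
L_F\otimes L_{F'}^{-1}\longrightarrow N\qquad\hbox{on }\P(N^-).
\end{equation}

\begin{lem}\label{lines}
Let $e\in N_y^-$ be nonzero and lie over $x$. Let $T\subset N_x$ be the affine tangent space of $\cV$ at $y$.

(i) The $\iota$-invariant lines through $\xi\in T_x^*F$ which tend to the orbit of $e$ are the curves $s\mapsto s\cdot e+\xi$. Such a curve is a line if and only if $\xi\in\Pi_y^\perp$. It then ends at a point of $T^*_yF'$ which depends linearly on $\xi$. The same holds at all points of $\Pi_y$.

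(ii) On any line in the closure of $U_x$ which tends to the orbit of $e$, the map $\nu$ takes values in $T^\perp$.

(iii) If $k=0$ and $z\in T^\perp$, then $s\mapsto se+z$ is a line.
\end{lem}

\begin{proof}
Take Darboux coordinates $(q,w,u,\eta,\zeta)$ at $y$, of weights $-1,0,1,2,3$. Here $X\setminus U$ is given by $q=0$. Write an arc in $U$ as $\epsilon^{-1}\cdot a(\epsilon)$, with $\epsilon=1/s$. Its coordinates are the values on $a(\epsilon)$ of
$$\epsilon q,\qquad w,\qquad u/\epsilon,\qquad\eta/\epsilon^2,\qquad\zeta/\epsilon^3 .$$
For a vertical line near the orbit of $e$, suitably parametrized, these are bounded and $a$ is holomorphic at $0$. So the components of the line in $N_x$ and in $T_x^*F$ have degrees at most one and two in $s$. Also $a'(0)$ is orthogonal to the tangent space of $N^-$. This gives (ii) and the form of the invariant lines.

For $a=e+\epsilon^2\xi$, boundedness means $d\zeta(\xi)=0$, that is $\xi\in\Pi_y^\perp$. This proves (i).

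For $a=e+\epsilon z$ as in (iii), only $\zeta$ can have a pole, and it is simple. Such a pole would give $\lambda$ a nonzero residue, since $\lambda=\pm(q\,d\zeta+3\zeta\,dq)+\cdots$. But $\lambda$ is regular on the rest of $\P^1$.
\end{proof}

Each component of $F'$ is the source of a component of $X^\iota$, so \ref{vmrt} applies to it.

\subsection{The source is not a point}

Suppose $k=0$. Then $U=N$ is a vector space, and $\cV=F'\subset\P(N)$ is smooth, connected and isotropic. In the above coordinates, a linear form on $N$ which vanishes on $\cV$ has no pole along $q=0$. Since $R_1=0$, the variety $\cV$ spans $\P(N)$. In particular it is nonlinear, and $\sigma$ is nonzero on a general pair of its points.

Identify $N$ with its dual. By \ref{lines}(iii), the cone over $\cV^\vee$ is covered by complete curves. As $\f$ is small, $\cV$ has positive defect $\delta$. A line in a general contact locus is standard, with $p=(\dim\cV+\delta-2)/2$ by \cite[Thm.~2.3]{E1}. Apply \ref{vmrt} to $S=\cV$ and this family of lines.

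If $\cC$ is special, two general tangent spaces of $\cC$ span. So a general pair of meeting lines deforms to a very free conic, and two general points of $\cV$ lie on a conic. A skew form on the plane of a conic which vanishes on all tangent lines is zero. This is a contradiction.

If $\cC$ is linear, then $\cV$ contains a linear $\P^{p+1}$ with trivial normal bundle, and $2(p+1)>\dim\cV$. By \cite[Thm.~1.7]{E2}, $\cV$ is a scroll with such fibers $\P(\Lambda_t)$. They satisfy the first hypothesis of \ref{scroll}. The hyperplane defined by a vector $z\in(\Lambda_{t_1}+\Lambda_{t_2})^\perp$ is tangent to $\cV$ at a point of each of the two fibers, because the fibers have larger dimension than the base.

If $z\notin E$, the contact locus of $z$ is the projective space of lines through $z$ in its ordinary fiber. For general $z$ in the dual cone this space lies in a fiber of the scroll, and by rigidity the same holds for all $z\notin E$ in that cone. Hence $(\Lambda_{t_1}+\Lambda_{t_2})^\perp$ lies in $E$ and is isotropic. By \ref{scroll}, $\cV$ does not span, again a contradiction.

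\subsection{A function of weight one}

Now $k>0$. We shall contradict $H^0(F,N)=0$. If $\Pi_y=F$, then (\ref{hom}) gives a nonzero map $\cO(1)\to N$. So we may assume $0<\alpha<k$. Let $\Delta\subset\P(T_x^*F)$ be the dual of the variety of lines through $x$, or the whole space if $F=\P^k$. For $[\xi]\in\Delta$ put $\cV_\xi=\{y\in\cV:\xi\in\Pi_y^\perp\}$.

\begin{lem}\label{fibers}
Either $F=\P^k$, or $k=2\alpha$ and $F$ is a quadric or $\Gr(2,\alpha+2)$. Every $\P(\Pi_y^\perp)$ lies in $\Delta$, and each $\cV_\xi$ maps bijectively to a linear $\P^{r-1}\subset\P(N_x)$, where $r=\dim P_\xi-\dim P'_\xi\ge1$. If $F=\P^k$ then $P'_\xi$ is a point, and $r\ge2$.
\end{lem}

\begin{proof}
By \ref{lines}(i) we have $\Pi_y^\perp\setminus0\subset D$. Let $F=\P^k$. A line of $P'_\xi$ through $\xi$ would be horizontal, hence a complete curve in $T^*\P^k$ off the zero section. So $P'_\xi$ is a point, and $T_x^*F\setminus0\subset D$ by \ref{even}. Here $r\ge2$ because $\f$ is small.

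In the other cases, linear subspaces of the cone over $\Delta\cong\Delta^\vee$ have dimension at most $k/2$, with equality only for even dimensional quadrics and Grassmannians. So $\alpha\le k/2$, and $\P(\Pi_y^\perp)$ meets $\Delta$ for dimension reasons. By \ref{even} it lies in $\Delta$, and then $k-\alpha\le k/2$.

Finally, \ref{lines}(i) identifies $\cV_\xi$ with the set of lines joining $\xi$ to the other eigenspace of $P_\xi$.
\end{proof}

In particular $\cV$ and $F'$ are irreducible. We get a morphism $g:F'\to\cG$, $y\mapsto\Pi_y$, to the homogeneous space of the deformations of $\Pi_y$ in $F$. It is $\Gr(\alpha+1,k+1)$, a spinor variety, or $\P^{\alpha+1}$, respectively. Let $\cG_x\subset\cG$ consist of the subspaces through $x$, and let $\cG_\xi\subset\cG_x$ consist of those annihilated by $\xi$.

\begin{prop}\label{section}
Off a subset of codimension two, $g$ has a section along which $L$ pulls back to $\cO_\cG(1)$.
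\end{prop}

\begin{proof}
{\sl Case 1: $F=\Gr(2,\alpha+2)$.} This includes $\P^2$ and the four-dimensional quadric. Here $\cG_x=\P^1$, and each $\cG_\xi$ is a point $t$. So $\cV$ is a $\P^{r-1}$-bundle over $\P^1$, with fibers $\P(\Lambda_t)\subset\P(N_x)$. Write $\Pi_t$ for the subspace of $F$ given by $t$. Since $\cV$ is immersed and isotropic, the derivative of $\Lambda_t$ is an injection into $\Lambda_t^\perp/\Lambda_t$ for every $t$.

Let $Z$ be the connected component of $D\cap U_x$ containing the covectors over $\Delta$. Its codimension in $U_x$ is $\dim P_\xi=\alpha-1+r$. Each line through $z\in Z$ has a parameter $t$: either it is horizontal over a line in $\Pi_t$, or it tends to a vertical line in $\Lambda_t$.

This parameter is continuous. Indeed, in the coordinates of \ref{lines}, the image under $\pi$ approaches $\Pi_w$ as $q\to0$. So if horizontal lines converge to a vertical one, their projections accumulate in its space $\Pi_t$. For $z=\xi$ all lines through $z$ have the same parameter. By rigidity this holds for all $z$, and we obtain a morphism $Z\to\P^1$. Let $Z_t$ be the closure in $U_x$ of its fiber; it is a cone of codimension $\alpha+r$.

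We have $\nu(Z_t)\subset\Lambda_t^\perp$. For vertical lines this is \ref{lines}(ii). Over a line in $\Pi_t$, each vector of $\Lambda_t$ extends by (\ref{hom}) to a map $\cO(1)\to N$, which is orthogonal to all sections of $N$.

For $t_1\ne t_2$ the cone $Z_{t_1}\cap Z_{t_2}$ lies in $E$, and its dimension is at least $\dim N_x-2r$. It meets $T^*_xF$ only in $0$, so $\nu$ is finite on it. For general $t_1,t_2$ its image is therefore all of $(\Lambda_{t_1}+\Lambda_{t_2})^\perp$, which is thus isotropic. By \ref{scroll}, the bundle $\Lambda$ lies in a trivial bundle of rank $2r$. The derivative is then an isomorphism $\Lambda\to(\cO^{2r}/\Lambda)\otimes K_{\P^1}$, so $\deg\Lambda=-r$. As $\Lambda^*$ is ample, $\Lambda=\cO(-1)^r$.

Since $\cG_x$ is a general line of $\cG$, a general line through $g(y)$ lifts to a unique line through a general $y\in F'$. These lines move in a complete family, and the curves in their union are numerically proportional to them. So the union is finite and birational over $\cG$. It is the required section.

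\medskip\noindent{\sl Case 2: $F=\P^k$ with $k\ge3$, or $F$ is a quadric with $\alpha\ge3$.}
We first show that $g$ is not constant on $\cV_\xi$. Otherwise $\Delta$ would have a nonconstant morphism with fibers $\P(\Pi_y^\perp)$. This forces $F=\P^k$ and $\alpha=k-1$.

In that situation let $l\subset F$ be a line through $x$. By \ref{lift}, each nonzero section of $N|_l(-x)$ lifts to a line, uniquely since $H^0(\Omega_F|_l)=0$. This line passes through $x$, because all lines through $\xi\ne0$ are vertical. Away from $x$ it lies in some $N^-_y$ with $l\subset\Pi_y$, and every such $y$ occurs. So $\{y:l\subset\Pi_y\}$ is the image of a projective space. But it maps onto $\P^{k-2}$ with fibers $\P^{r-1}$, and $r\ge2$. This is impossible.

Thus $r\ge2$, and $\cV_\xi\to\cG_\xi$ is finite. For general $y\in F'$, consider the conormal vectors $\xi$ of $\Pi_y$ which are not in $E$. The end points given by \ref{lines}(i) lie in a component $\Delta'$ of $\P(D\cap T_y^*F')$, of codimension $r-1$. By \ref{vmrt}, $\Delta'$ is linear or special.

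Two vectors $\xi$ have the same end point exactly when they lie in the same $P'_\xi$. The condition $P'_\xi\subset T^*F$ is open on $\Delta'$. Hence, in a Zariski neighborhood of the linear subspace $\P(\Pi_y^\perp)$, the variety $\Delta'$ can be described as follows.

If $F=\P^k$, it is isomorphic to $\P^\alpha\times\P^{k-\alpha-1}$ near a fiber over $\P^\alpha$. Both factors have positive dimension. So $\Delta'=\P^1\times\P^{k-2}$, with $r=k-1$ and $\alpha\in\{1,k-2\}$.

If $F$ is a quadric, each $P'_\xi$ lies over a line of $\Pi_y$, and $\Delta'$ is isomorphic to $\Gr(2,\alpha+1)$ near the space of lines through $x$. So it has dimension $2\alpha-2$ and contains lines of anticanonical degree $\alpha+1$. The list of special varieties leaves $\alpha=3$, or $\alpha=r=4$. If $\alpha=3$, then $\cG_\xi=\P^1$ and $r=2$.

In every case $\cG_\xi\cong\P^{r-1}$, so $\cV\to\cG_x$ is finite and onto. For general $\xi$, the normal bundle of $\cV_\xi$ in $\cV$ is pulled back from that of $\cG_\xi$ in $\cG_x$. The latter has a summand $\cO(1)$ on lines. The former has no summand of degree greater than one on lines, because $\cV_\xi$ is a linear subspace of an immersed variety. So $\cV_\xi\to\cG_\xi$ is a linear isomorphism. Therefore $g$ is birational and takes a covering family of lines to general lines. Its inverse is the required section.
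\end{proof}

By \ref{section} and (\ref{hom}) there is a nonzero map $\cO_F(1)\otimes\cO_\cG(-1)\to N$ on the incidence variety in $F\times\cG$, extended over codimension two. Pushing forward to $F$, we get a nonzero map
$$A=({\rm pr}_*\cO_\cG(1))^*\otimes\cO_F(1)\longrightarrow N .$$
On $\P^k$ the bundle $A$ is $\bigwedge^\alpha(T_{\P^k}(-1))$. On a Grassmannian it is the dual of the tautological subbundle, and on a quadric it is a dual spinor bundle. All of these are globally generated. So $H^0(F,N)\ne0$, against \ref{source}.

\subsection{Conclusion}

There are no vertical lines, so $N=0$ by \ref{lift} and $U=T^*F$. By \ref{source} and \ref{homog}, the map $U\to Y$ is the collapsing of $T^*F$. It is proper, so $X=U$. For a quadric the collapsing contracts a divisor, and for a projective space it is of Mukai type. The remaining spaces in \ref{homog} are those of Theorem \ref{main}. \qed

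\end{document}
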